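\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sos}{\mathrm{sos}}
\newcommand{\mom}{\mathrm{mom}}
\newcommand{\fmin}{f_{\min}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\title{Duality Gaps at Every Order of the Moment-SOS Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Archimedean condition, the moment and sum-of-squares (SOS) relaxations of a polynomial optimization problem converge to its minimum. We settle whether the two relaxations must agree at all large orders. They need not: we give an Archimedean problem in two variables with a positive duality gap at every order. Gaps at infinitely many orders also occur for quadratic problems that satisfy the linear independence constraint qualification. We then determine how far the SOS side can fall behind. If the moment relaxation of order $k$ has singularity degree $s$, then the SOS relaxation of order $2^sk$ reaches its value, and the factor $2^s$ is optimal. In particular, we obtain Archimedean quadratic problems in $s+1$ variables whose first moment relaxation is exact, while their first $2^{s-1}$ SOS relaxations are infeasible.

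\noindent\textbf{Keywords:} moment-SOS hierarchy, duality gap, facial reduction, singularity degree.
\end{abstract}

\section{Introduction}
Let $f,g_1,\dots,g_m,h_1,\dots,h_r$ be real polynomials in $x=(x_1,\dots,x_n)$, and consider
\begin{equation}\label{pop}\tag{POP}
\fmin=\inf\{f(x)\mid x\in K\},\qquad K=\{x\mid g_i(x)\ge0,\ h_j(x)=0\ \ \forall i,j\}.
\end{equation}
Put $g_0=1$. Let $Q_k$ be the set of polynomials $\sum_{i\ge0}\sigma_ig_i+\sum_j\tau_jh_j$ in which each $\sigma_i$ is a sum of squares and each summand has degree at most $2k$. At order $k$, Lasserre's hierarchy \cite{Las} consists of the primal and dual semidefinite programs (SDPs)
\begin{align}
\mom_k&=\inf\{L(f)\mid L:\R[x]_{2k}\to\R\text{ linear},\ L(1)=1,\ L\ge0\text{ on }Q_k\},\tag{MOM}\\
\sos_k&=\sup\{\lambda\mid f-\lambda\in Q_k\},\tag{SOS}
\end{align}
where $\R[x]_{d}$ is the space of polynomials of degree at most $d$. The problem is \emph{Archimedean} if $R-\|x\|^2\in Q:=\bigcup_kQ_k$ for some $R$. We always have $\sos_k\le\mom_k\le\fmin$. For Archimedean problems, both sequences tend to $\fmin$ by Putinar's theorem \cite{Put}.

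Pseudo-moments are computed on one side and certificates on the other, so it matters whether the two values agree. They can differ at a low order, which leads to the following question.
\begin{quote}
\emph{Does the Archimedean condition imply $\sos_k=\mom_k$ for all sufficiently large $k$? If a gap occurs, how many more orders does the SOS side need to catch up?}
\end{quote}
The answer to the first part is negative, and the counterexample is short.
\begin{quote}
The problem
\begin{equation}\label{main}
\min\ 1-x^2\quad\text{subject to}\quad(1-x^2)^3+x^7y\ge0,\quad -y^2\ge0
\end{equation}
is Archimedean. Its least order is $4$, and $\sos_k<\mom_k$ for every $k\ge4$.
\end{quote}
The second part is answered in terms of facial reduction. Precise statements follow a short review of what is known.

\subsection{Background and earlier work}
\begin{itemize}
\item \emph{Conditions that exclude a gap.} There is no gap if $K$ has nonempty interior \cite{Las,Sch}. Josz and Henrion \cite{JH} proved that there is none if $R-\|x\|^2\ge0$ is one of the listed constraints. This was recently extended to box constraints and other systems \cite{HIM}. Marshall \cite{Mar03} and Baldi and Mourrain \cite{BM} related the closure of $Q_k$ to the radical of the ideal $Q\cap-Q$. Their work shows that the two hierarchies have the same limit.

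\item \emph{The Archimedean case.} Schweighofer \cite[Example~4.9]{Sch} gave an Archimedean problem with a gap at the first order; see also \cite{JH}. We know of no earlier example in which the gap persists. Indeed, strong duality at all large orders is sometimes quoted as a consequence of the Archimedean condition alone, for instance in \cite[Section~2.2]{BK}. Problem \eqref{main} shows that an additional hypothesis is needed.

\item \emph{Facial reduction.} This procedure, due to Borwein and Wolkowicz \cite{BW}, restores strong duality by passing to a face of the cone. The least number of steps it needs is the \emph{singularity degree}, which goes back to Sturm \cite{Stu}. The dual solution obtained on the face need not be feasible for the original dual problem, so in our setting it need not be an SOS certificate.

\item \emph{Slow convergence.} Stengle \cite{Ste} studied the minimization of $1-x^2$ subject to $(1-x^2)^3\ge0$. Henrion \cite{Hen} computed the exact values of its relaxations. Vargas \cite{Var} proved that finite convergence of the hierarchy is hard to decide.
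\end{itemize}

\subsection{Summary of results}
\begin{enumerate}
\item \emph{A gap at every order.} Every problem with nonempty interior and a ball constraint can be rewritten, with $s$ more variables, so that the SOS hierarchy runs exactly $2^{s-1}$ orders behind the moment hierarchy (Theorem~\ref{thm:delay}). The same construction gives \eqref{main}, with both sequences of values in closed form (Corollary~\ref{cor:main}). No such example exists in one variable (Proposition~\ref{prop:one}).

\item \emph{The optimal bound on the delay.} For any problem, $\mom_k\le\sos_{2^sk}$, where $s$ is the singularity degree of the moment relaxation of order $k$ (Theorem~\ref{thm:upper}). The factor $2^s$ cannot be lowered. Even for Archimedean quadratic problems it must exceed $2^{s-1}$ (Theorem~\ref{thm:sharp}).

\item \emph{Regularity does not help.} Gaps occur at infinitely many orders for Archimedean quadratic problems whose equations generate a real radical ideal and which satisfy the linear independence constraint qualification (LICQ) at every feasible point. Deciding whether this happens is not possible in polynomial time unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:reg} and Corollary~\ref{cor:reg}).
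\end{enumerate}

\subsection{Limitations}
Our examples are constructed for the purpose, and each Archimedean one is repaired by adding a redundant ball constraint. The results say nothing about how often gaps arise in applications. For regular quadratic problems we obtain gaps at infinitely many orders, but not at every order. The closed formulas for \eqref{main} use \cite{Hen}, and the hardness statement uses \cite{Var}.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation and describes facial reduction for moment relaxations. Section~\ref{sec:upper} bounds the delay and shows that the bound is sharp. Section~\ref{sec:delay} constructs gaps at every order, and Section~\ref{sec:reg} treats regular problems. Section~\ref{sec:comp} compares our arguments with related ones, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}
We assume throughout that $K\neq\emptyset$, that $f$ is not constant, and that the constraint polynomials are nonzero. Put $d_i=\lceil\deg g_i/2\rceil$. An order $k$ is \emph{admissible} if $f$ and all constraints have degree at most $2k$. We use $\mom_k$ only for admissible $k$. The value $\sos_k$ makes sense for every $k\ge0$, with $\sup\emptyset=-\infty$.

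The following facts are used repeatedly.
\begin{enumerate}[(F1)]
\item If $p\in Q_k$ and $\sigma\in\R[x]_{2l}$ is a sum of squares, then $\sigma p\in Q_{k+l}$.
\item A monomial of degree at most $\alpha+\beta$ is a product of monomials of degrees at most $\alpha$ and $\beta$. Since $4ab=(a+b)^2-(a-b)^2$, every element of $\R[x]_{2l}$ is a difference of two sums of squares in $\R[x]_{2l}$.
\item If $L\ge0$ on $Q_k$, $a\in\R[x]_k$ and $L(a^2)=0$, then $L(ab)=0$ for all $b\in\R[x]_k$. This is the Cauchy--Schwarz inequality.
\end{enumerate}

\subsection{Facial reduction for the moment relaxation}\label{sec:fr}
Fix an admissible $k$. Let $V_i=\R[x]_{k-d_i}$, and let $H$ be the span of the products $\tau h_j$ of degree at most $2k$. Let $\mathcal A$ be the affine space of functionals $L$ with $L(1)=1$ and $L|_H=0$. Let $M(L)$ be the tuple of symmetric bilinear forms
\[
M_i(L)(a,b)=L(g_iab),\qquad a,b\in V_i,\quad i=0,\dots,m.
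\]
The moment relaxation minimizes $L(f)$ over all $L\in\mathcal A$ with $M(L)\succeq0$.

A dual variable $D$ is a tuple of symmetric tensors $D_i\in V_i\otimes V_i$. The linear map $\pi$ that sends $a\otimes b$ in block $i$ to $g_iab$ satisfies $\langle D,M(L)\rangle=L(\pi(D))$. A polynomial is annihilated by every $L\in\mathcal A$ if and only if it lies in $H$.

Each face of the product of semidefinite cones has the form
\[
F(W)=\{M\succeq0\mid W_i\subseteq\ker M_i\ \ \forall i\}
\]
for a tuple $W$ of subspaces $W_i\subseteq V_i$. An element of the dual cone $F(W)^*$ is, in block $i$, a sum of tensors $a\otimes a$ with $a\in V_i$ and tensors $w\otimes b+b\otimes w$ with $w\in W_i$, $b\in V_i$. We define
\[
U(W)=\operatorname{span}\{g_iwb\mid 0\le i\le m,\ w\in W_i,\ b\in V_i\}\subseteq\R[x]_{2k}.
\]

Facial reduction \cite{BW,Pat} produces tuples $0=W^0,W^1,\dots,W^s$ as follows. Step $t$ uses some $D\in F(W^{t-1})^*$ with $\pi(D)\in H$. It obtains $W^t$ by adjoining to $W^{t-1}_i$ the polynomials $a$ in the terms $a\otimes a$ of $D_i$. Isolating one such term in the relation $\pi(D)\in H$, we see that each adjoined polynomial satisfies
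\begin{equation}\label{step}
-g_ia^2\in Q_k+U(W^{t-1}).
\end{equation}
Every feasible $L$ has $M(L)\in F(W^t)$, and hence vanishes on $U(W^t)$. The procedure ends when some $L\in\mathcal A$ has $M(L)$ in the relative interior of $F(W^s)$. The least possible $s$ is the singularity degree of the relaxation.

Slater's condition holds over the last face. So, if $\mom_k>-\infty$, there is $D\in F(W^s)^*$ with $f-\mom_k-\pi(D)\in H$. Hence
\begin{equation}\label{last}
f-\mom_k\in Q_k+U(W^s).
\end{equation}
If $K$ has nonempty interior, then integration over a ball in $K$ shows that $s=0$. In this case $\sos_k=\mom_k$, and the supremum is attained whenever it is finite.

\section{How far the SOS side can fall behind}\label{sec:upper}
By \eqref{last}, the only obstacle to an SOS certificate is a term in $U(W^s)$. Such a term can be absorbed into an arbitrarily small constant by completing a square. The price is that the degree doubles once for each facial reduction step.

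\begin{lemma}[Absorption]\label{lem:abs}
In the setting of Section~\ref{sec:fr}, let $0\le t\le s$, $l\ge k$, $u\in U(W^t)$, $q\in\R[x]_{2(l-k)}$ and $\epsilon>0$. Then $\epsilon+uq\in Q_{2^tl}$.
\end{lemma}
\begin{proof}
We use induction on $t$. The case $t=0$ is clear because $U(W^0)=0$.

Let $t\ge1$. Since $\epsilon$ can be divided among finitely many summands, it suffices to treat $u\in U(W^{t-1})$ and $u=g_iab$, where $a$ is adjoined at step $t$ and $b\in V_i$. The first case follows from the induction hypothesis.

In the second case, \eqref{step} gives $-g_ia^2=p+u'$ with $p\in Q_k$ and $u'\in U(W^{t-1})$. The polynomial $g_ib^2q^2$ has degree at most $2(2l-k)$. By (F2), it equals $\sigma-\sigma'$ for sums of squares $\sigma,\sigma'\in\R[x]_{2(2l-k)}$. Then (F1) gives
\[
-(uq)^2=-g_ia^2(\sigma-\sigma')=\sigma p+\sigma'g_ia^2+u'\sigma\ \in\ Q_{2l}+u'\sigma.
\]
Since $\deg(uq)\le2l$, it follows that
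\[
\epsilon+uq=\frac{(\epsilon+uq)^2}{2\epsilon}+\frac\epsilon2-\frac{(uq)^2}{2\epsilon}\ \in\ Q_{2l}+\Big(\frac\epsilon2+u'\frac{\sigma}{2\epsilon}\Big).
\]
The induction hypothesis, with $2l$ in place of $l$, puts the last bracket in $Q_{2^tl}$. Finally, $Q_{2l}\subseteq Q_{2^tl}$.
\end{proof}

\begin{theorem}[Delay and singularity degree]\label{thm:upper}
If the moment relaxation of order $k$ has singularity degree $s$, then $\mom_k\le\sos_{2^sk}$.
\end{theorem}
\begin{proof}
We may assume $\mom_k>-\infty$. By \eqref{last} and Lemma~\ref{lem:abs} with $l=k$ and $q=1$, we have $f-\mom_k+\epsilon\in Q_{2^sk}$ for every $\epsilon>0$.
\end{proof}

\subsection{The bound is sharp}
In the variables $x,y_1,\dots,y_s$, with the convention $y_0=0$, consider the constraints
\begin{equation}\label{tele}
c_l:=xy_{l-1}-y_l^2\ge0,\qquad l=1,\dots,s.
\end{equation}
They force $y=0$. We define two quadratic problems:
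\begin{align}
&\min\ -xy_s&&\text{subject to \eqref{tele}},\tag{$A_s$}\label{As}\\
&\min\ -x&&\text{subject to \eqref{tele} and }1\pm x+xy_s\ge0.\tag{$B_s$}\label{Bs}
\end{align}
Their optimal values are $0$ and $-1$, respectively.

\begin{theorem}[Exponential delay]\label{thm:sharp}
For both problems, the moment relaxation of order $1$ is exact and has singularity degree at most $s$. Moreover:
\begin{enumerate}[$(i)$]
\item For \eqref{As}, we have $\sos_k=-\infty$ if $k<2^s$, and $\sos_{2^s}=\fmin$.
\item Problem \eqref{Bs} is Archimedean, $\sos_k=-\infty$ if $k\le2^{s-1}$, and $\sos_{2^s}=\fmin$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $l=1,\dots,s$, the identity $y_l^2+c_l-xy_{l-1}=0$ is a facial reduction step at order $1$. It adjoins $y_l$ to the subspace of block $0$, and $1$ to the subspace of the block of $c_l$.

Let $L$ be integration against the uniform probability measure on $[-1,1]\times\{0\}$. The kernel of $M_0(L)$ is spanned by $y_1,\dots,y_s$, the blocks of the $c_l$ vanish, and $L(1\pm x+xy_s)=1$. So $M(L)$ is in the relative interior of $F(W^s)$, and the singularity degree is at most $s$.

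Since $xy_s\in U(W^s)$, every feasible functional annihilates $xy_s$. This gives $\mom_1=\fmin$ for both problems. Theorem~\ref{thm:upper} then yields $\sos_{2^s}=\fmin$.

For \eqref{Bs}, Lemma~\ref{lem:abs} shows that $1-xy_s$ and all $1-y_l^2$ are in $Q$. Hence $2\pm x\in Q$, and
\[
4-x^2=\tfrac14\big((2+x)^2(2-x)+(2-x)^2(2+x)\big)\in Q.
\]
Thus \eqref{Bs} is Archimedean.

For the lower bounds, fix $0<\delta\le1$ and consider the curve
\[
x=t,\qquad y_l=t^{\,1-2^{s-l}(2-\delta)},\qquad t\ge1.
\]
Along it, all coordinates lie in $[0,t]$, we have $c_2=\dots=c_s=0$, and $xy_s=t^\delta$. Suppose $f-\lambda\in Q_k$, and let $\omega$ be the multiplier of $c_1=-y_1^2$. Since $\deg\omega\le2k-2$, we have
\[
\omega y_1^2=O\big(t^{\,2k-2^s(2-\delta)}\big).
\]
For \eqref{As}, take $\delta=2^{1-s}$. For \eqref{Bs}, take $\delta=1$, so that its two additional constraints hold along the curve. In the stated ranges of $k$, the exponent above is at most $0$. Every other term of the certificate is nonnegative along the curve, so $f-\lambda$ is bounded below there. But $f=-t^\delta$ along the curve, a contradiction.
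\end{proof}

\subsection{Two consequences of the Archimedean condition}
For a fixed Archimedean problem, the delay is bounded by a constant. This is essentially the argument of Josz and Henrion \cite{JH}.

\begin{proposition}[Bounded delay]\label{prop:add}
If $R-\|x\|^2$ is one of the $g_i$, then $1$ is an interior point of $Q_k$ in $\R[x]_{2k}$, and $\sos_k=\mom_k$. More generally, if $R-\|x\|^2\in Q_c$ with $c\ge1$, then $\mom_k\le\sos_{k+c-1}$.
\end{proposition}
\begin{proof}
In the first case, $R\|x\|^{2j-2}-\|x\|^{2j}\in Q_k$ for $1\le j\le k$. So $N-\sum_{j=0}^k\|x\|^{2j}\in Q_k$ for some $N>0$. The sum is a positive combination of the squares of all monomials in $\R[x]_k$, so it is interior to $Q_k$. Hence $1$ is interior to $Q_k$.

If $f-\lambda\notin Q_k$, separation gives $L\ne0$ that is nonnegative on $Q_k$ and has $L(f-\lambda)\le0$. Since $1$ is interior, $L(1)>0$. Therefore $\mom_k\le\lambda$, which proves $\sos_k=\mom_k$.

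In the general case, add the ball constraint. This cannot decrease $\mom_k$, and by (F1) the new cone of order $k$ is contained in $Q_{k+c-1}$.
\end{proof}

\begin{proposition}[One variable]\label{prop:one}
If $n=1$ and the problem is Archimedean, then $\sos_k=\mom_k$ for all large $k$.
\end{proposition}
\begin{proof}
If every moment relaxation has singularity degree $0$, apply Theorem~\ref{thm:upper}. Otherwise, \eqref{step} with $t=1$ gives a nonzero polynomial $p$ with $\pm p\in Q_c$ for some $c$. By (F1) and (F2), $pq\in Q_{c+l}$ whenever $\deg q\le2l$.

By Putinar's theorem, $f-\fmin+\epsilon\in Q$ for every $\epsilon>0$. In such a representation, replace each squared polynomial and each $\tau_j$ by its remainder modulo $p$. The result has degree bounded independently of $\epsilon$, and it differs from $f-\fmin+\epsilon$ by a multiple of $p$. So $f-\fmin+\epsilon\in Q_k$ for some $k$ independent of $\epsilon$. Thus $\sos_k=\fmin$ for all large $k$.
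\end{proof}

\section{A duality gap at every order}\label{sec:delay}
In Theorem~\ref{thm:sharp}, the gap closes because the hierarchy converges finitely. We now impose a delay on a problem that converges only in the limit.

The idea is to add to each constraint a term that vanishes on the feasible set but dominates at certain almost feasible points near infinity. Moment functionals ignore this term. SOS certificates are valid at all points, so the term limits the growth of their multipliers. The next lemma converts such growth bounds into degree bounds.

Let $\Omega=[1,2]^n$. Below, all $O(\cdot)$ bounds hold for $t\ge1$, uniformly in the other parameters.

\begin{lemma}[From growth to degree]\label{lem:deg}
Let $B$ be a compact box with nonempty interior, and let $y(t,\xi,\eta)$ be linear in $\eta$. If a polynomial $P(x,y)$ satisfies
\[
P\big(t\xi,y(t,\xi,\eta)\big)=O(t^\alpha)\qquad(\xi\in\Omega,\ \eta\in B),
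\]
then $P(x,0)$ is zero or has degree at most $\alpha$.
\end{lemma}
\begin{proof}
For fixed $t$ and $\xi$, the left side is a polynomial in $\eta$ of degree at most $\deg P$. On the finite-dimensional space of such polynomials, the absolute value at $\eta=0$ is at most a constant times the supremum norm on $B$. Hence $P(t\xi,0)=O(t^\alpha)$. If $P(x,0)\neq0$, its leading form is nonzero at some $\xi\in\Omega$, and the claim follows.
\end{proof}

Consider a problem \eqref{pop} without equations. Let $d$ be its least admissible order, and write $v_j$ for its SOS value at order $j$. We assume that
\begin{equation}\label{hyp}
K\text{ has nonempty interior, and $1$ is interior to $Q_j$ for all }j\ge d.
\end{equation}
Then $v_j$ is also the moment value for $j\ge d$. By Proposition~\ref{prop:add}, the second condition holds whenever a ball constraint is present.

For $s\ge1$, introduce variables $y_1,\dots,y_s$, put $y_0=0$, and define
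\begin{equation}\label{Ps}\tag{$P_s$}
\begin{aligned}
\min\ f(x)\quad\text{subject to}\quad&G_i:=g_i+x_1^{2d_i+1}y_s\ge0&&(i=1,\dots,m),\\
&e_l:=y_{l-1}-y_l^2\ge0&&(l=1,\dots,s).
\end{aligned}
\end{equation}
The feasible set is $K\times\{0\}$, and $\deg G_i=2d_i+2$. We mark the cones and values of the new problem with a prime.

\begin{theorem}[Exact delay]\label{thm:delay}
Under \eqref{hyp}, problem \eqref{Ps} is Archimedean and the following hold.
\begin{enumerate}[$(i)$]
\item $\mom'_k=v_{k-1}$ for all $k\ge d+1$.
\item $\sos'_k\le v_j$, where $j=\max\{\lceil\deg f/2\rceil,\ k-1-2^{s-1}\}$.
\item $\sos'_k=v_{k-1-2^{s-1}}$ for all $k\ge d+1+2^{s-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$ Let $L$ be feasible for the moment relaxation of \eqref{Ps} at order $k$. We show by induction on $l$ that
\begin{equation}\label{kill}
L(y_lq)=0\qquad\text{for all }q\in\R[x,y]_{2k-1}.
\end{equation}
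This is trivial for $l=0$. For $l\ge1$ and $a\in\R[x,y]_{k-1}$, we have
\[
0\le L\big((y_la)^2\big)=L(y_{l-1}a^2)-L(e_la^2)\le0.
\]
By (F3), $L(y_lab)=0$ for all $b\in\R[x,y]_k$. By (F2), the products $ab$ span $\R[x,y]_{2k-1}$, which proves \eqref{kill}.

For $a\in\R[x]_{k-1-d_i}$, \eqref{kill} gives $L(g_ia^2)=L(G_ia^2)\ge0$. So the restriction of $L$ to $\R[x]_{2k-2}$ is feasible for the original problem at order $k-1$. Hence $\mom'_k\ge v_{k-1}$.

Conversely, let $L$ be feasible for the original problem at order $k-1$. Let $\mu$ be the uniform probability measure on a ball in $K$. Replace $L$ by a convex combination that gives $\mu$ a small positive weight. This changes $L(f)$ arbitrarily little and makes $M_0(L)$ positive definite.

Extend $L$ by zero on forms of degree $2k-1$, and by $N\int\cdot\,d\mu$ on forms of degree $2k$. In the moment matrix of order $k$, only the diagonal block of the monomials of degree $k$ depends on $N$. That block is $N$ times a positive definite matrix, so the whole matrix is positive definite for large $N$. Then $p\mapsto L(p(x,0))$ is feasible for \eqref{Ps} at order $k$. Hence $\mom'_k\le v_{k-1}$.

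\smallskip
$(ii)$ Suppose that
\begin{equation}\label{cert}
f-\lambda=\sigma_0+\sum_{i=1}^m\sigma_iG_i+\sum_{l=1}^s\omega_le_l
\end{equation}
is a certificate of order $k$. Choose $C\ge1$ such that $|g_i(t\xi)|\le(C-1)t^{2d_i}$ for all $i\ge1$, $t\ge1$ and $\xi\in\Omega$. Choose a box $B$ as in Lemma~\ref{lem:deg} inside the nonempty open set
\[
\{\eta\in\R^s\mid\eta_s>C,\ \ \eta_{l-1}>\eta_l^2\text{ for }l=2,\dots,s\}.
\]
We evaluate \eqref{cert} at the points
\[
x=t\xi,\qquad y_l=\eta_l\,t^{-2^{s-l}}\qquad(\xi\in\Omega,\ \eta\in B).
\]
At these points all coordinates are $O(t)$, and
\[
G_i\ge t^{2d_i},\qquad e_l\ge0\ \ (l\ge2),\qquad\omega_1e_1=O\big(t^{2k-2-2^s}\big).
\]
So $f-\lambda-\omega_1e_1=O(t^{2j})$. The remaining terms of \eqref{cert} are nonnegative. Therefore $\sigma_0=O(t^{2j})$ and $\sigma_i=O(t^{2j-2d_i})$.

By Lemma~\ref{lem:deg}, $\sigma_0(x,0)$ and all $\sigma_i(x,0)g_i$ have degree at most $2j$. Setting $y=0$ in \eqref{cert} gives $f-\lambda\in Q_j$.

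\smallskip
$(iii)$ Put $j=k-1-2^{s-1}\ge d$. By $(ii)$, it suffices to prove $\sos'_k\ge v_j$. Let $\Theta=\sum_{|\alpha|\le j}x^{2\alpha}$.

\emph{Claim.} If $0\le l\le s$, $\delta>0$, and $p\in\R[x]$ has degree at most $2j+2^{s-l}$, then $\delta\Theta+y_lp\in Q'_k$.

The case $l=0$ is clear, so let $l\ge1$ and argue by induction. Dividing $\delta$ among the terms of $p$, we may assume $p=\gamma ab$. Here $\gamma\in\R$, and $a,b$ are monomials with $\deg a\le j$ and $\deg b\le j+2^{s-l}\le k-1$. With $\Gamma=\gamma^2/(2\delta)$, we have
\[
\delta\Theta+y_lp=\frac\delta2(\Theta-a^2)+\frac{(\delta a+\gamma y_lb)^2}{2\delta}+\Gamma b^2e_l+\Big(\frac\delta2\Theta-\Gamma y_{l-1}b^2\Big).
\]
The first three terms lie in $Q'_k$. So does the last one, by induction, because $\deg b^2\le2j+2^{s-l+1}$. This proves the claim.

Now let $p=\sigma_0+\sum_i\sigma_ig_i$ be any element of $Q_j$. Then
\[
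p=\sigma_0+\sum_i\sigma_iG_i-y_s\sum_i\sigma_ix_1^{2d_i+1},
\]
and the last sum has degree at most $2j+1$. The claim with $l=s$ gives
\begin{equation}\label{lift}
p+\delta\Theta\in Q'_k\qquad\text{for all }p\in Q_j,\ \delta>0.
\end{equation}
By \eqref{hyp}, $N-\Theta\in Q_j$ for some $N$. Applying \eqref{lift} with $\delta=1/2$ yields $2N-\Theta\in Q'_k$. So, if $f-\lambda\in Q_j$, then
\[
f-\lambda+2\delta N=(f-\lambda+\delta\Theta)+\delta(2N-\Theta)\in Q'_k
\]
for every $\delta>0$. Hence $\sos'_k\ge v_j$.

Finally, $2N-\Theta\in Q'$ implies $2N-\|x\|^2\in Q'$. The claim also gives
\[
2N-y_l^2=(2N-\Theta)+(\Theta-y_{l-1})+e_l\in Q'.
\]
Thus \eqref{Ps} is Archimedean.
\end{proof}

We apply this to Stengle's problem, with $f=1-x^2$ and $g_1=(1-x^2)^3$. Henrion \cite{Hen} proved that its relaxations have the values
\begin{equation}\label{hen}
v_j=-\frac1{j(j-2)}\qquad(j\ge3).
\end{equation}

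\begin{corollary}[A gap at every order]\label{cor:main}
Problem \eqref{main} is Archimedean, $\sos_4=-\infty$, and
\[
\mom_k=-\frac1{(k-1)(k-3)}\quad(k\ge4),\qquad\sos_k=-\frac1{(k-2)(k-4)}\quad(k\ge5).
\]
In particular, $\sos_k<\mom_k$ at every admissible order.
\end{corollary}
\begin{proof}
Problem \eqref{main} is $(P_1)$ for Stengle's problem, where $d=3$ and $K=[-1,1]$. To check \eqref{hyp}, let $j\ge3$ and $q\in\R[x]_{2j}$. For large $C$, the polynomial $q-Cx^{2j-6}g_1$ has degree $2j$ and positive leading coefficient. Adding a large constant $N$ makes it nonnegative, hence a sum of squares. So $N+q\in Q_j$. Since $q$ is arbitrary, $1$ is interior to $Q_j$.

The formulas now follow from Theorem~\ref{thm:delay} and \eqref{hen}. Also $\sos_4\le v_2=-\infty$, because the original cone $Q_2$ contains only sums of squares.
\end{proof}

\begin{remark}
The same values are obtained in Schm\"udgen's version of the hierarchy, where the product $G_1e_1$ is an additional constraint. Lower bounds are unaffected by adding a constraint. The functionals constructed in $(i)$ annihilate all multiples of $y$, so they remain feasible. In $(ii)$, the additional term is $O(t^{2k-6})$ and vanishes at $y=0$.
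\end{remark}

\section{Gaps for regular quadratic problems}\label{sec:reg}
The constraint $-y^2\ge0$ is degenerate, and one might expect a constraint qualification to remove the gap. We now show that it does not.

Let $f$ have degree at most $2$, and let $K$ be a polytope with nonempty interior, given by affine inequalities $g_i\ge0$. This problem is Archimedean \cite[Chapter~7]{Mar08}. Write $v_j$ for the common value of its relaxations of order $j\ge1$. With four new variables, define
\begin{equation}\label{R}\tag{$R$}
\begin{aligned}
\min\ f(x)\quad\text{subject to}\quad&G_i:=g_i+x_1y_4\ge0&&(i=1,\dots,m),\\
&h_1:=y_1=0,\qquad h_l:=y_l-x_1y_{l-1}=0&&(l=2,3,4).
\end{aligned}
\end{equation}
The equations generate the real radical ideal $(y_1,\dots,y_4)$. It follows that $Q\subseteq Q'$ and that \eqref{R} is Archimedean, with feasible set $K\times\{0\}$.

At a feasible point, the gradients of the $h_l$ form a basis of the $y$-directions, and the $x$-component of $\nabla G_i$ is $\nabla g_i$. So \eqref{R} satisfies LICQ wherever the original problem does.

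\begin{theorem}[Gaps and finite convergence]\label{thm:reg}
For $k\ge3$, we have $\sos'_k\le v_{k-2}\le v_{k-1}\le\mom'_k$. Moreover, $\sos'_k=\mom'_k$ for all large $k$ if and only if $v_j=\fmin$ for some $j$.
\end{theorem}
\begin{proof}
Let $L$ be feasible for the moment relaxation of \eqref{R} at order $k$. We show that
\[
L(y_lab)=0\qquad\text{for all }a\in\R[x,y]_{k-2},\ b\in\R[x,y]_k.
\]
For $l=1$, this follows from $h_1=y_1$. For $l\ge2$, we have
\[
(y_la)^2=h_l\,y_la^2+(y_{l-1}a)(x_1y_la).
\]
The first term lies in $H$, and $L$ annihilates the second by induction. The assertion for $l$ now follows from (F3).

In particular, $L(g_ia^2)=L(G_ia^2)\ge0$ for $a\in\R[x]_{k-2}$. So $L$ restricts to a feasible functional of order $k-1$ for the original problem, and $\mom'_k\ge v_{k-1}$.

Next, let $f-\lambda=\sigma_0+\sum_i\sigma_iG_i+\sum_l\tau_lh_l$ be a certificate of order $k$. Choose $C\ge1$ with $|g_i(t\xi)|\le(C-1)t$ for all $i\ge1$, $t\ge1$ and $\xi\in\Omega$. Evaluate the certificate at
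\[
x=t\xi,\qquad y_l=\eta\,(t\xi_1)^{l-4}\qquad(\xi\in\Omega,\ C\le\eta\le C+1).
\]
Here $h_2=h_3=h_4=0$ and $G_i\ge t$. Both $f-\lambda$ and $\tau_1h_1$ are $O(t^{2k-4})$. Hence $\sigma_0=O(t^{2k-4})$ and $\sigma_i=O(t^{2k-5})$. By Lemma~\ref{lem:deg}, setting $y=0$ gives $f-\lambda\in Q_{k-2}$. So $\sos'_k\le v_{k-2}$.

If $v_j<\fmin$ for all $j$, then $v_{k-2}<v_{k-1}$ for infinitely many $k$, because $v_j\to\fmin$. Each such $k$ has a gap. If $v_j=\fmin$ for some $j$, the supremum is attained by Section~\ref{sec:fr}. Then $f-\fmin\in Q\subseteq Q'$, and both values equal $\fmin$ for all large $k$.
\end{proof}

\begin{corollary}\label{cor:reg}
Consider the class of Archimedean problems with data of degree at most $2$ that satisfy LICQ at every feasible point and whose equations generate a real radical ideal.
\begin{enumerate}[$(i)$]
\item Some problem in this class, in six variables, has a duality gap at infinitely many orders.
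\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm decides whether a problem in this class has zero gap at all large orders.
\end{enumerate}
\end{corollary}
\begin{proof}
$(i)$ Take $f=x_1x_2$ on the square given by $x_1$, $x_2$, $1-x_1$, $1-x_2\ge0$. By Theorem~\ref{thm:reg} and attainment, it suffices to show $f\notin Q$. This is well known, and we recall the argument. Suppose
\[
x_1x_2=\sigma_0+\sigma_1x_1+\sigma_2x_2+\sigma_3(1-x_1)+\sigma_4(1-x_2).
\]
Comparing constant terms, and then linear terms, shows that every $\sigma_i$ vanishes at the origin. Comparing quadratic terms then shows that $x_1x_2$ is a positive semidefinite form, which is false.

$(ii)$ Vargas \cite{Var} proved that, unless $\mathrm P=\mathrm{NP}$, finite convergence of the hierarchy cannot be decided in polynomial time for quadratic minimization over the standard simplex. Eliminate one variable using the equation of the simplex. This leaves the values of the SOS relaxations unchanged and gives a full-dimensional simplex satisfying LICQ. Now form \eqref{R} and apply Theorem~\ref{thm:reg}.
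\end{proof}

\section{Comparison with related results}\label{sec:comp}
The results of Marshall \cite{Mar03} and of Baldi and Mourrain \cite{BM} show that a moment bound is recovered, up to any $\epsilon>0$, by an SOS certificate of some higher order. Theorem~\ref{thm:upper} gives the optimal bound on that order in terms of the singularity degree.

Louren\c{c}o, Muramatsu and Tsuchiya \cite{LMT} use reducing directions to turn a solution obtained after facial reduction into almost optimal feasible solutions. Their construction stays within one SDP and starts from a strictly feasible point on the side being repaired. Lemma~\ref{lem:abs} removes the same kind of terms without such a point, and pays for this with a higher degree.

Completing squares with repeated doubling of the degree appears in Klep and Schweighofer's infeasibility certificates for linear matrix inequalities \cite{KS}. Chains like \eqref{tele}, tested along curves, underlie the exponential degree bounds of Grigoriev and Vorobjov \cite{GV}. The chain $y_{l-1}\ge y_l^2$ is Khachiyan's; see \cite{PT}.

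The additional ingredient here is to couple such chains to the constraints of a given problem. The coupling keeps the problem Archimedean, costs the moment side one order, and delays the SOS side by a prescribed amount at all large orders. This does not conflict with \cite{JH}. In our Archimedean examples $R-\|x\|^2$ belongs to $Q$, but its certificate has high degree, and Proposition~\ref{prop:add} charges that degree at every order.

\section{Concluding remarks}\label{sec:conc}
The Archimedean condition bounds the delay between the two hierarchies by a constant. It does not make the delay vanish, even at large orders or under LICQ, and the constant can be exponential in the number of variables. At a fixed order, the singularity degree gives the optimal general bound.

Two questions remain. We do not know whether the delay is bounded by a constant for every fixed non-Archimedean problem. We also do not know whether a problem in the class of Corollary~\ref{cor:reg} can have a gap at every order.

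\end{document}
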